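\documentclass[12pt,a4paper,centertags]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\Pb}{\mathsf{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Blow-up for a surface growth equation]{Finite time blow-up for a
surface growth equation, with and without noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Real, smooth, periodic solutions of the unforced fourth order surface growth
equation are shown to blow up in finite time. This occurs for every negative
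value of the non-conserved KPZ coefficient once the period exceeds an explicit
threshold, with one resonant period excepted in dimension one. Above the
threshold there are weak solutions with a divergent Fourier coefficient. Below
it the one dimensional equation has global weak solutions that are bounded, at
positive times, independently of their initial data.

In dimension one, for periods between the threshold and twice the threshold,
blow-up occurs for an open set of data. If noise is added, for instance
space-time white noise, it occurs almost surely from every initial condition.
\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with large solutions of the surface growth equation
\begin{equation}\label{e:main}
\partial_t u=-a_1\Delta^2u-a_2\Delta u-a_3\Delta|\nabla u|^2+a_4|\nabla u|^2+f
\end{equation}
on the torus $[0,2\pi)^d$, $d=1,2$, where $a_1,a_3>0$ and $f$ is a
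deterministic or random forcing (see Raible et al.\ \cite{Rai}).

Equation \eqref{e:main} is one of three examples for which Bl\"omker, Romito
and Tribe \cite{BRT}, following Le Jan and Sznitman \cite{LJS}, wrote the
Fourier coefficients of the solution as expectations over a branching tree.
These expectations cease to exist when a comparison equation explodes, and
\cite{BRT} proposes pruning the tree to reach all times. For the other two
examples, Burgers and two dimensional Navier-Stokes, solutions are global and
the explosion is a defect of the representation (see also Dascaliuc et al.\
\cite{DPT,DPTW}). For \eqref{e:main} there is a prior question: can the solution
itself explode? We show that it can.

Most of the rigorous work on \eqref{e:main} concerns $d=1$ and $a_4\ge0$,
usually $a_4=0$, which is also the value taken for simplicity in \cite{BRT}.
Weak solutions were constructed by Bl\"omker, Gugg and Raible \cite{BGR},
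absorbing sets by Stein and Winkler \cite{SW}, and Markov solutions by
Bl\"omker, Flandoli and Romito \cite{BFR}. O\.za\'nski and Robinson \cite{OR}
proved partial regularity. Bl\"omker and Romito \cite{BR,BR2} gave criteria for
blow-up and showed that \emph{complex} valued solutions can blow up.
Singularities are also known for related equations with other boundary
conditions (Bellout, Benachour and Titi \cite{BBT}) or other non-linearities
(Bernoff and Bertozzi \cite{BeBe}). The sign $a_4<0$ arises in a model of ion
sputtering (Kim et al.\ \cite{Kim}). There the two quadratic terms cancel at one
wave number, and physicists have linked this to a breakdown of numerical
solutions (see Castro and Cuerno \cite{CC}, and also \cite{RLH}). We know of no
earlier proof of blow-up for a real periodic solution of \eqref{e:main}, for
any values of the coefficients.

The first aim is to give such a proof. Let $a_4\le0$ and put
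$$
\kappa=\sqrt{-a_4/a_3}.
$$
If $\kappa>1$, and $\kappa\ne2$ when $d=1$, then a suitable cosine of large
amplitude blows up in finite time, with $f=0$ and whatever the values of $a_1$
and $a_2$ (Corollary \ref{c:all}). On a torus of side $L$ the number $\kappa$ is
multiplied by $L/2\pi$, so every $a_4<0$ leads to blow-up on large tori. For
$d=1$ and $1<\kappa<2$ an open set of data blows up, and each such datum has a
weak solution whose first Fourier coefficient satisfies
$$
c\,(T-t)^{-1/2}\le|u_1(t)|\le C\,(T-t)^{-1}
$$
(Theorem \ref{t:blow}). For a range of linear instabilities the data can be
arbitrarily small (Corollary \ref{c:small}). The threshold is sharp for this
kind of growth when $d=1$: for $\kappa<1$, which includes $a_4=0$, the same
construction gives global weak solutions of size at most $C(1+1/t)$, with $C$
independent of the initial data (Theorem \ref{t:below}).

The second aim concerns long time behaviour under random forcing. We show that,
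for $d=1$ and $1<\kappa<2$, additive noise makes \emph{every} solution blow up
almost surely, and that the lifetime has an exponential tail uniformly in the
initial condition (Theorem \ref{t:noise}). In this range there is no adapted
regular stationary solution for a tree to represent.

We do not settle whether smooth solutions stay smooth when $a_4=0$, or when
$a_4>0$, which is the sign relevant to amorphous films. Section \ref{ss:disc}
lists what is left open.

The mechanism is that dissipation feeds the growth. The non-linearity conserves
a quadratic energy, and for $1<\kappa<2$ the first mode enters this energy with
a negative sign. Whatever the higher modes dissipate is therefore added to the
first mode. A truncated third moment shows that a solution of amplitude $A$ must
dissipate, on average, at a rate of order $A^3$. The resulting scalar comparison
equation bounds the solution from below, whereas that of \cite{BRT} bounds it
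from above.

Several ingredients have precedents. Instability caused by damping an indefinite
energy is classical in mechanics (see Krechetnikov and Marsden \cite{KM}).
Without its linear terms, the equation for $u_x$ is the $K(2,2)$ equation of
Rosenau and Hyman \cite{RH}. Definite versions of the energy underlie the
existence theory in \cite{BGR}, and integrals of functions of the height are
used for a priori bounds in \cite{SW,BR}. Giacomelli and Otto \cite{GO} used
the unavoidable dissipation of large solutions to obtain upper bounds for the
Kuramoto-Sivashinsky equation.

Section \ref{s:set} fixes the setting, Section \ref{s:comp} derives the
comparison equation, and Section \ref{s:blow} contains the theorems.

\section{Setting and an example}\label{s:set}
\subsection{The normalised equation}
We write $\av\varphi$ for the average of $\varphi$ over the torus, $\varphi_k$
for its Fourier coefficients, $\|\varphi\|^2=\av{\varphi^2}$ and
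$\Pi\varphi=\varphi-\av\varphi$. The mean of $u$ does not influence the other
modes. Setting $h=(a_3/a_1)\Pi u$ and rescaling time and the forcing, we obtain
\begin{equation}\label{e:h}
\partial_t h=-\Delta^2h-a\Delta h-(\Delta+\kappa^2)\Pi|\nabla h|^2+f,
\qquad h(0)=h^0,
\end{equation}
where $a=a_2/a_1$. All data and solutions are real and have mean zero. Smooth
data and forcing give a unique local smooth solution, by standard parabolic
theory. Except in Corollary \ref{c:all} we take $d=1$.

\subsection{Weak and regular solutions}
The forcing enters only through the solution of
\begin{equation}\label{e:z}
\partial_tz=-z_{xxxx}+f,\qquad z(0)=0,
\end{equation}
and through a bound $|z_x|\le Z$ on the time interval considered. If
$f\in L^\infty(0,\infty;L^2)$ then one value of $Z$ serves for all times. For
space-time white noise, $z_x$ is almost surely continuous. The function $g=h-z$
solves, with $\eps=0$, the equation
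\begin{equation}\label{e:g}
\begin{gathered}
\partial_tg=-g_{xxxx}-(\partial_x^2+\kappa^2)\Pi(g_x^2)+e_{xx}+\eps(g_x^3)_x,\\
e=-a(g+z)-(1+\kappa^2\partial_x^{-2})\Pi(2z_xg_x+z_x^2).
\end{gathered}
\end{equation}
The term with $\eps\in(0,1]$ is a regularisation, which we use only to construct
weak solutions.

A \emph{weak solution} on $[0,T]$ is a distributional solution of \eqref{e:g},
with $\eps=0$ and $g(0)=h^0\in L^2$, that lies in
$L^\infty(0,T;L^2)\cap L^2(0,T;H^2)$. A \emph{regular solution}, for
$\eps\in[0,1]$, is a distributional solution in the space
$$
X=L^2(0,T;H^2)\cap L^4(0,T;W^{1,4}).
$$
When $\eps=0$ we apply the same names to $h=g+z$. Smooth solutions are regular.
Indeed, by the linear theory, any solution of \eqref{e:h} with $h^0\in L^2$ and
$\int_0^T\av{h_x^4}\,dt<\infty$ is regular.

A regular solution has $\partial_tg\in X^*$, and so $g\in C([0,T];L^2)$.
Mollifying in $x$ shows that the chain rule holds for the quadratic forms below,
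and for $\av{\Phi(g)}$ when $\Phi''$ and $\Phi'''$ are bounded. All differential
inequalities will hold for almost every $t$, between absolutely continuous
functions. We write
$$
P=\av{g_x^2},\qquad D=\|g_{xx}\|^2+\eps\av{g_x^4},
$$
and note that $\|g\|^2\le P\le\|g\|\sqrt D\le D$.

\begin{lemma}\label{l:reg}
For $\eps>0$ and $h^0\in L^2$, equation \eqref{e:g} has a regular solution
$g^\eps$ on every interval $[0,T]$. If $\sup_t\|g^\eps\|$ and $\int_0^TD\,dt$ are
bounded along a sequence $\eps\to0$, then a subsequence converges to a weak
solution. The convergence is weak in $L^2$ at every time, and uniform in time
for each Fourier coefficient.
\end{lemma}
\begin{proof}
Since $\av{g_{xx}g_x^2}=0$, the Galerkin approximations satisfy
$$
\tfrac12(\|g\|^2)'+D=-\kappa^2\av{gg_x^2}+\av{g_{xx}e}
\le\tfrac12D+C(\eps,\kappa,a,Z)(1+\|g\|^2).
$$
So they are bounded in $X\cap L^\infty L^2$, with time derivatives bounded in
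$L^{4/3}H^{-3}$. By the Aubin-Lions lemma a subsequence converges strongly in
$L^2H^1$, hence in $L^3W^{1,3}$, and we may pass to the limit in \eqref{e:g}.

Under the second hypothesis the time derivatives of $g^\eps$ are again bounded
in $L^{4/3}H^{-3}$. A subsequence converges in $L^2H^1\cap C([0,T];H^{-1})$, and
$\eps(g^\eps_x)^3\to0$ in $L^{4/3}$.
\end{proof}

\subsection{A two mode example}
Take $f=0$ and project \eqref{e:h} onto $h=\alpha\cos x+\beta\cos2x$. This gives
$$
\dot\alpha=(a-1)\alpha-2(\kappa^2-1)\alpha\beta,\qquad
\dot\beta=(4a-16)\beta-\tfrac12(4-\kappa^2)\alpha^2.
$$
For $1<\kappa<2$ a large $\alpha$ drives $\beta$ negative, and this in turn makes
$\alpha$ grow. The example proves nothing about \eqref{e:h}. At large amplitude
the non-linearity transfers energy to many higher modes, which could in
principle stop the growth. It does suggest two quantities to follow, an
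indefinite energy and the third moment $-\av{h^3}=-\frac34\alpha^2\beta$.

\section{The comparison equation}\label{s:comp}
In this section $0\le\kappa<2$ and $\kappa\ne1$. Put $m_k=k^2/(k^2-\kappa^2)$ for
$k\neq0$, and define the energy $\cE$ and the amplitude $A\ge1$ by
$$
\cE=\sum_{k\ne0}m_k|g_k|^2,\qquad A^2=1+\sum_{k\ne0}|m_k|\,|g_k|^2.
$$
Then $A^2-1$ is comparable to $\|g\|^2$, and
\begin{equation}\label{e:AE}
A^2-1=\cE\quad(\kappa<1),\qquad A^2-1=\cE+4|m_1||g_1|^2\quad(\kappa>1).
\end{equation}
Throughout the section $g$ is a regular solution of \eqref{e:g} on $[0,T]$, and
we assume that
\begin{equation}\label{e:stand}
|z_x|\le Z\quad\text{and}\quad\eps A^2\le1\quad\text{on }[0,T].
\end{equation}
Positive constants $c,C$ depend only on $\kappa$ (and later on a parameter
$\Lambda$), while $C_Z$ may also depend on $a$ and $Z$. None of them depends on
$\eps$, $T$ or $h^0$.

\subsection{The indefinite energy}
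From $P\le CA\sqrt D$ we have, for any $\theta>0$,
\begin{equation}\label{e:e}
\|e\|^2\le C_Z(1+P)\le\theta D+C_{Z,\theta}A^2.
\end{equation}

\begin{lemma}\label{l:energy}
The following estimates hold:
\begin{align}
\cE'&\le-cD+C_ZA^2,\label{e:E}\\
|A'|&\le C\kappa^2P+A^{-1}(CD+C_ZA^2),\label{e:Aabs}\\
(A^2)'&\le-cD+C\kappa^2AP+C_ZA^2\le C_ZA^4.\label{e:Aup}
\end{align}
\end{lemma}
\begin{proof}
Let $M$ be the Fourier multiplier with symbol $m_k$. The main non-linear term
contributes
$$
\sum_km_k(k^2-\kappa^2)\,\overline{g_k}\,(g_x^2)_k=-\av{g_{xx}g_x^2}=0
$$
to $\frac12\cE'$. Therefore
$$
\tfrac12\cE'=-\sum_km_kk^4|g_k|^2+\av{Mg_{xx}\,e}
-\eps\av{g_x^4}-\eps\av{g_x^3\,(M-1)g_x}.
$$
We have $m_k\ge1$ for $|k|\ge2$, so the sum is at least $\|g_{xx}\|^2-CA^2$. Since
$m_k-1=O(k^{-2})$ we have $\|(M-1)g_x\|_\infty\le CA$. By \eqref{e:stand}, the last
term is then at most $\frac12\eps\av{g_x^4}+CA^2$ in modulus. Together with
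\eqref{e:e} this gives \eqref{e:E}, and also $|\cE'|\le CD+C_ZA^2$.

If $\kappa<1$ the remaining estimates follow from \eqref{e:AE}. If $\kappa>1$ we
use in addition the equation for $g_1$, which gives, for any $\theta>0$,
$$
|(|g_1|^2)'|\le CA\bigl(A+P+\|e\|+\eps\av{|g_x|^3}\bigr)
\le CAP+\theta D+C_{Z,\theta}A^2.
$$
The last inequality in \eqref{e:Aup} comes from $AP\le CA^2\sqrt D$.
\end{proof}

\subsection{A sharp inequality}
For the equation $\partial_tg=-(\partial_x^2+\kappa^2)\Pi(g_x^2)$, the derivative
of $-\av{g^3}$ is $4\av{g_x^4}+3\kappa^2(\av{g^2g_x^2}-\av{g^2}\av{g_x^2})$. The next
lemma shows that this is at least $(4-\kappa^2)\av{g_x^4}$.

\begin{lemma}\label{l:sharp}
Every periodic $g\in W^{1,4}$ with mean zero satisfies
$$
\av{g_x^4}+3\av{g^2g_x^2}\ge3\av{g^2}\av{g_x^2},
$$
and equality holds for $g=\cos x$.
\end{lemma}
\begin{proof}
By homogeneity we may suppose that the range of $g$ is $[\gamma-1,\gamma+1]$ for
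some $\gamma$. On this interval define
$$
r(s)=(1-s^2+2\gamma s)^{1/2}=\bigl(1+\gamma^2-(s-\gamma)^2\bigr)^{1/2},\qquad
\tau(s)=(1-s^2)_+^{1/2}.
$$
We claim that $3r\ge2\tau^3$. Only $|s|\le1$ needs checking. Since
$|\gamma-s|\le1$ we have $\gamma s\ge s^2-|s|$, and so $r^2\ge(1-|s|)^2$. Hence
$$
\tau^6=(1-|s|)^2\cdot(1-|s|)(1+|s|)^3\le\tfrac{27}{16}r^2\le\tfrac94r^2,
$$
which proves the claim.

Write $p=|g_x|$, and evaluate $r$ and $\tau$ at $g(x)$. The difference of the two
sides of the inequality is
$$
J=\av{p^4-3(1-g^2)p^2}+3(1-\av{g^2})\av{p^2}.
$$
Now $p^4-3\tau^2p^2+2\tau^3p=p(p-\tau)^2(p+2\tau)\ge0$, and
$1-\av{g^2}=\av{r^2}$ because $\av g=0$. Using the Cauchy-Schwarz inequality, and
then $y^2\ge y-\frac14$, we find
$$
J\ge-2\av{\tau^3p}+3\av{rp}^2\ge\av{(3r-2\tau^3)p}-\tfrac34.
$$
A periodic function takes each interior value of its range at least twice.
Since $3r-2\tau^3\ge0$, the change of variables formula gives
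$$
\av{(3r-2\tau^3)p}\ge\frac1\pi\int_{\gamma-1}^{\gamma+1}(3r-2\tau^3)\,ds
\ge\frac1\pi\Bigl(3\cdot\frac\pi2-2\cdot\frac{3\pi}8\Bigr)=\frac34.
$$
Thus $J\ge0$. For $g=\cos x$ both sides of the inequality equal $3/4$.
\end{proof}

\subsection{The truncated third moment}
The fourth order term contributes $6\av{gg_{xx}^2}$ to the derivative of
$-\av{g^3}$. This cannot be bounded by $AD$ when $g$ has narrow spikes, so we cut
the cubic off at a multiple of the amplitude. For $b>0$ let
$$
\Phi_b(s)=s^3-\sgn(s)(|s|-b)_+^3.
$$
Then $\Phi_b'''=6\cdot\mathbf 1_{\{|s|<b\}}$, and
\begin{equation}\label{e:Phi}
\begin{gathered}
|\Phi_b''|\le6b,\qquad|\Phi_b|\le3bs^2,\qquad|\partial_b\Phi_b|\le3s^2,\\
0\le\Phi_b'\le3s^2,\qquad\Phi_b'(s)\ge3b^2\quad\text{for }|s|\ge b.
\end{gathered}
\end{equation}
For a constant $K\ge1$ define
$$
N=-\av{\Phi_{KA}(g)}.
$$

\begin{lemma}\label{l:moment}
One can choose $K=K(\kappa)$ so that $|N|\le CA^3$ and
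\begin{equation}\label{e:N}
N'\ge cA^2(A^2+\kappa^2P)-A(CD+C_ZA^2).
\end{equation}
\end{lemma}
\begin{proof}
The bound on $N$ follows from \eqref{e:Phi}. Write $b=KA$, let $\Phi',\Phi'',
\Phi'''$ denote the derivatives of $\Phi_b$ evaluated at $g$, and put
$$
I=\av{g_x^4\,\mathbf 1_{\{|g|<b\}}}.
$$
We have $(\Phi')_{xx}=\Phi''g_{xx}+\Phi'''g_x^2$. Integrating by parts,
$\av{(\Phi')_{xx}g_x^2}=\frac23\av{\Phi'''g_x^4}=4I$. Equation \eqref{e:g} therefore
gives
\begin{equation}\label{e:Nid}
N'=4I+\kappa^2\av{\Phi'g_x^2}-\kappa^2\av{\Phi'}P-KA'\av{\partial_b\Phi_b(g)}+R,
\end{equation}
where
$$
R=\av{(\Phi''g_{xx}+\Phi'''g_x^2)(g_{xx}-e)}+\eps\av{\Phi''g_x^4}.
$$
By \eqref{e:Phi} and \eqref{e:e}, for any $\theta>0$,
\begin{equation}\label{e:R}
|R|\le6(b\sqrt D+\sqrt I)(\sqrt D+\|e\|)+6bD\le\theta I+A(CD+C_ZA^2).
\end{equation}
Here $C$ and $C_Z$ depend on $K$ and $\theta$, which will be fixed in terms of
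$\kappa$. There are two cases.

Suppose first that $\|g\|_\infty\le b$. Then $\Phi'=3g^2$, $\partial_b\Phi_b(g)=0$
and $I=\av{g_x^4}$. By Lemma \ref{l:sharp}, $N'\ge(4-\kappa^2)I-|R|$. Moreover
$I\ge P^2\ge\|g\|^2P\ge\|g\|^4$ and $\|g\|^2\ge c(A^2-1)$, so that
$$
I\ge cA^2(A^2+\kappa^2P)-C(A^2+D).
$$
Taking $\theta=(4-\kappa^2)/2$ in \eqref{e:R} gives \eqref{e:N}.

Suppose now that $\|g\|_\infty>b$. Since $g$ vanishes somewhere, it crosses every
level between $0$ and one of $\pm b$ at least twice. Hence
$\av{|g_x|\mathbf 1_{\{|g|<b\}}}\ge b/\pi$, and so $I\ge(b/\pi)^4$. It follows, using
\eqref{e:Phi} for the second bound, that
$$
b^2\av{g_x^2\mathbf 1_{\{|g|<b\}}}\le b^2\sqrt I\le\pi^2I,\qquad
b^2\av{g_x^2\mathbf 1_{\{|g|\ge b\}}}\le\tfrac13\av{\Phi'g_x^2}.
$$
Put $S=I+\kappa^2\av{\Phi'g_x^2}$. As $\kappa^2<4$, we have shown that
\begin{equation}\label{e:S}
S\ge\pi^{-4}A^4,\qquad S\ge(4\pi^2)^{-1}K^2\kappa^2A^2P.
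\end{equation}
On the other hand \eqref{e:Phi} and \eqref{e:Aabs} give
$$
\kappa^2\av{\Phi'}P+K|A'|\,|\av{\partial_b\Phi_b(g)}|
\le C_0K\kappa^2A^2P+KA(CD+C_ZA^2),
$$
with $C_0$ depending on $\kappa$ but not on $K$. Choose $K=\max\{1,8\pi^2C_0\}$,
so that $C_0K\kappa^2A^2P\le S/2$. Then \eqref{e:Nid} and \eqref{e:R}, with
$\theta=1$, yield $N'\ge S/2-A(CD+C_ZA^2)$. Now \eqref{e:N} follows from
\eqref{e:S}.
\end{proof}

\subsection{The comparison equation}
The moment $N$ is cubic and the energy is quadratic. Before adding them we make
$N$ quadratic. Dividing by $A$ would produce an error as large as the gain in
\eqref{e:N}, so we use instead
$$
G=\frac N{(N^2+\delta^2A^6)^{1/6}},\qquad W=G-\Lambda\cE.
$$
Both are functions of $g(t)\in L^2$ alone.

\begin{proposition}\label{p:W}
There are $\delta,\Lambda_0>0$, depending only on $\kappa$, such that
$|G|\le\frac14\Lambda_0A^2$ and, for every $\Lambda\ge\Lambda_0$,
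\begin{equation}\label{e:W}
W'\ge cA^3+c\kappa^2AP+D-C_Z.
\end{equation}
In particular
\begin{equation}\label{e:ode}
W'\ge c|W|^{3/2}-C_Z.
\end{equation}
\end{proposition}
\begin{proof}
Clearly $|G|\le|N|^{2/3}\le CA^2$. With $Y=N^2+\delta^2A^6$ we compute
$$
\partial_NG=(\tfrac23N^2+\delta^2A^6)Y^{-7/6},\qquad
\partial_AG=-\delta^2A^5N\,Y^{-7/6}.
$$
Since $\delta A^3|N|\le Y/2$ we have $|\partial_AG|\le\delta A^2\partial_NG$, and so
$$
G'\ge\partial_NG\,\bigl(N'-\delta A^2|A'|\bigr).
$$
Fix $\delta$ so small that the term $\delta C\kappa^2A^2P$ coming from
\eqref{e:Aabs} is at most half of the term $c\kappa^2A^2P$ in \eqref{e:N}. As
$|N|\le CA^3$, we have $c/A\le\partial_NG\le C/A$. Hence
$$
G'\ge cA^3+c\kappa^2AP-CD-C_ZA^2.
$$
By \eqref{e:E}, for large $\Lambda$ the term $-\Lambda\cE'$ makes the coefficient of
$D$ at least $1$. Young's inequality absorbs $C_ZA^2$, and this proves
\eqref{e:W}. Finally $|W|\le CA^2$ gives \eqref{e:ode}.
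\end{proof}

\begin{corollary}\label{c:bounds}
For $\Lambda\ge\Lambda_0$ there is a constant $W_Z$, depending only on
$\kappa,\Lambda,a,Z$, such that $W$ is increasing whenever $|W|\ge W_Z$. For
$0\le s\le t\le T$,
\begin{gather}
-\max\{W_Z,Ct^{-2}\}\le W(t)\le\max\{W_Z,C(T-t)^{-2}\},\label{e:two}\\
A(t)^2\le A(s)^2+C\bigl(W(t)-W(s)\bigr)+C_Z(t-s).\label{e:AW}
\end{gather}
\end{corollary}
\begin{proof}
Choose $W_Z$ so that \eqref{e:ode} gives $W'\ge\frac c2|W|^{3/2}$ when
$|W|\ge W_Z$. If $W(t)\ge W_Z$, then $W^{-1/2}$ decreases at rate at least $c/4$
on $[t,T]$ and stays positive. This gives the upper bound in \eqref{e:two}. The
lower bound is the same argument run backwards on $[0,t]$. Comparing
\eqref{e:Aup} with \eqref{e:W} gives $(A^2)'\le CW'+C_Z$, which is \eqref{e:AW}.
\end{proof}

\section{Blow-up}\label{s:blow}
\subsection{Large data with negative energy}
\begin{theorem}\label{t:blow}
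Let $d=1$, $1<\kappa<2$ and $\eta>0$, and suppose that $|z_x|\le Z$ on $[0,1]$.
There is $C_*=C_*(\kappa,a,Z,\eta)$ such that the following holds for every
$h^0\in L^2$ with
\begin{equation}\label{e:cone}
\cE(h^0)<-\eta\|h^0\|^2,\qquad\|h^0\|>C_*.
\end{equation}
\begin{enumerate}
\item Equation \eqref{e:h} has no regular solution on $[0,C_*/\|h^0\|]$.
\item There are a time $T\in(0,C_*/\|h^0\|]$ and a function $h$ which is a weak
solution on every compact subinterval $[0,t]$ of $[0,T)$, and for which
$$
C_*^{-1}(T-t)^{-1/2}\le|h_1(t)|\le\|h(t)\|\le C_*(T-t)^{-1},\qquad0\le t<T.
$$
\end{enumerate}
\end{theorem}
For $\eta<1/(\kappa^2-1)$, the open set \eqref{e:cone} contains $\rho\cos x$ for all
large $\rho$.
\begin{proof}
Choose $\Lambda=\Lambda(\kappa,\eta)\ge\Lambda_0$ so large that $W(0)\ge A(0)^2$ for
all data with $\cE(h^0)<-\eta\|h^0\|^2$ and $\|h^0\|\ge1$. Take $C_*$ so large that
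$A(0)^2>W_Z$. If a regular solution satisfies \eqref{e:stand} on $[0,T]$, then
\eqref{e:two} at $t=0$ shows that
\begin{equation}\label{e:life}
T\le C/\|h^0\|.
\end{equation}
With $\eps=0$ and $C_*>C$ this proves (1).

For (2), take the solutions $g^\eps$ of Lemma \ref{l:reg}, with $\eps A(0)^2<1$. By
\eqref{e:life} there is a first time $T_\eps\le C/\|h^0\|<1$ at which $\eps A^2=1$.
The bound \eqref{e:Aup} reads $(A^{-2})'\ge-C_Z$, and so
\begin{equation}\label{e:low}
A(t)^{-2}\le\eps+C_Z(T_\eps-t),\qquad0\le t\le T_\eps.
\end{equation}
Taking $t=0$ shows that $T_\eps$ stays away from zero as $\eps\to0$. Pass to a
sequence along which $T_\eps\to T>0$.

On $[0,T_\eps]$ the function $W$ is increasing, so $W\ge A(0)^2$. From
\eqref{e:AW} with $s=0$, and \eqref{e:two}, we get
\begin{equation}\label{e:up}
A(t)^2\le CW(t)+C_Z\le C_Z(T_\eps-t)^{-2}.
\end{equation}
By \eqref{e:W}, the integral $\int_0^tD$ is also bounded uniformly in $\eps$, for
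each $t<T$. Lemma \ref{l:reg} and a diagonal argument give a weak solution on
$[0,T)$.

It remains to identify the mode that diverges. Since $W>0$ we have
$\cE<G/\Lambda\le A^2/4$. Also $CA^2\ge W\ge A(0)^2$, so by increasing $C_*$ we can
make $A$ as large as we like on all of $[0,T_\eps]$. Then \eqref{e:AE} gives
$4|m_1||g_1^\eps|^2\ge A^2/2$, and the bounded term $z$ is small compared with
$|g_1^\eps|$. The two estimates in (2) now follow on letting $\eps\to0$ in
\eqref{e:low} and \eqref{e:up}.
\end{proof}

\begin{corollary}\label{c:all}
Let $f=0$, $a_1,a_3>0$ and $a_4<-a_3$, with $a_2$ arbitrary. If $d=1$ suppose also
that $a_4\ne-4a_3$. Then there is $\mathbf n\in\mathbf Z^d$ such that, for all large
$\rho$, the smooth solution of \eqref{e:main} with initial condition
$\rho\cos(\mathbf n\cdot x)$ blows up before time $C/\rho$. For the same datum
there is a weak solution, depending only on $t$ and $\mathbf n\cdot x$, whose
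Fourier coefficient at $\mathbf n$ diverges in finite time.
\end{corollary}
\begin{proof}
Choose $\mathbf n$ with $\kappa/2<|\mathbf n|<\kappa$. If $\kappa\ne2$ this interval
contains an integer, and if $\kappa=d=2$ we take $\mathbf n=(1,1)$. The function
$h(t,x)=H(|\mathbf n|^4t,\mathbf n\cdot x)$ solves \eqref{e:h} exactly when $H$
solves the one dimensional equation with parameters $a/|\mathbf n|^2$ and
$\kappa/|\mathbf n|\in(1,2)$. By uniqueness and translation invariance, the smooth
solution keeps this form for as long as it exists. Apply Theorem \ref{t:blow}
to $H$.
\end{proof}

\begin{remark}
The comparison equations in \cite{BRT} keep only the moduli of the interaction
coefficients, so their explosion says nothing about the original equation. For
the data in Corollary \ref{c:all} the solution itself explodes. No pruning or
re-summation of a tree can give a global smooth solution.
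\end{remark}

\subsection{Small data}
When the first mode is the most unstable one, no condition on the size of the
data is needed.

\begin{corollary}\label{c:small}
Let $d=1$, $f=0$, $1<\kappa<2$ and $1<a\le5$. If $\cE(h^0)<0$ then there is no
global regular solution. This applies to $h^0=\rho\cos x$ for every $\rho\ne0$. If
moreover $a<4$, then every global regular solution tends to zero in $L^2$.
\end{corollary}
\begin{proof}
Put $\sigma_k=ak^2-k^4$. The non-linearity conserves $\cE$, so
$$
\cE'=2\sum_k\sigma_km_k|h_k|^2.
$$
For $|k|\ge2$ we have $m_k>0$ and $\sigma_k\le\sigma_1$. Hence
$\cE'\le2\sigma_1\cE$, where $\sigma_1>0$, and a negative energy grows exponentially
in modulus. For a global regular solution, however, \eqref{e:two} bounds $|W|$
on $[1,\infty)$. Then \eqref{e:W} bounds $\int_t^{t+1}A^3$ uniformly in $t\ge1$.
Since $|\cE|\le A^2$, a global regular solution must have $\cE\ge0$ at all times.

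If $a<4$ then $\sigma_km_k\le-c|m_k|$ for every $k$, with $c$ now depending on $a$.
So $\cE'\le-2c(A^2-1)$, and a global regular solution has
$\int_0^\infty(A^2-1)\,dt<\infty$. Together with $(A^2)'\le C_ZA^4$ this forces
$A\to1$.
\end{proof}

\subsection{Almost sure blow-up}
Now let the forcing be white in time,
$$
f=\sum_{k\ge1}q_k\bigl(\dot B_k(t)\cos kx+\dot{\tilde B}_k(t)\sin kx\bigr),
$$
where $B_k,\tilde B_k$ are independent Brownian motions for a filtration
$(\sF_t)$. We assume that the real coefficients $q_k$ are bounded and that
$q_1\ne0$. Space-time white noise corresponds to constant $q_k$. A \emph{local
solution} is an adapted process $h$, defined up to a stopping time $\zeta$, that
is almost surely a regular solution on $[0,t]$ for every $t<\zeta$.

\begin{theorem}\label{t:noise}
Let $d=1$ and $1<\kappa<2$. There are $c,C>0$, depending only on $\kappa$, $a$ and
$(q_k)$, such that every local solution of \eqref{e:h}, from any initial
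condition in $L^2$, satisfies
$$
\Pb[\zeta>t]\le Ce^{-ct},\qquad t\ge0.
$$
\end{theorem}
\begin{proof}
Let $z^s$ solve \eqref{e:z} for $t\ge s$ with $z^s(s)=0$. It is independent of
$\sF_s$, and the estimates of Section \ref{s:comp} apply to $h-z^s$ from time $s$
onwards. The law of $z^s$ on $C([s,s+1];C^1)$ is a centred Gaussian measure. Its
support contains every multiple of $(t-s)\cos x$, since these lie in the
Cameron-Martin space. In particular the events
$$
Q_s=\{|z_x^s|\le1\text{ on }[s,s+1]\}
$$
have a common positive probability. Since
$z^0(t)=e^{-(t-1)\partial_x^4}z^0(1)+z^1(t)$ for $t\ge1$, there is a constant
$Z_0\ge1$ such that $|z^0_x|\le Z_0$ on $[0,2]$ whenever $Q_0\cap Q_1$ occurs.

Fix $\Lambda=\Lambda_0$. By \eqref{e:two} there is a constant $W_0$ with the following
property: if $W\ge W_0$ at some time, then a regular solution with $Z\le Z_0$
cannot exist for one further unit of time. Suppose that $\zeta>1$ and that $Q_0$
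occurs, and put $g=h-z^0$. We distinguish two $\sF_1$-measurable cases.

If $W(g(1))\ge W_0$, then $\zeta\le2$ on $Q_1$.

Suppose instead that $W(g(1))<W_0$. In this case constants may depend on $a$
and $W_0$. By \eqref{e:two}, $W\ge-C$ on $[\frac12,1]$. So \eqref{e:W} gives
$\int_{1/2}^1A^3\le C$, and $A(s)\le C$ for some $s\in[\frac12,1]$. Then
\eqref{e:AW} bounds $A(g(1))$. Hence $A(h(1))\le R$ for a deterministic constant
$R$. For $\rho>0$ and $\vartheta\in(0,1]$ consider the event
$$
V=\Bigl\{\sup_{1\le t\le1+\vartheta}
\bigl\|z^1(t)-\rho\,\vartheta^{-1}(t-1)\cos x\bigr\|_{C^1}\le1\Bigr\},
$$
which has positive probability. On $V$ we may apply \eqref{e:Aup} to $h-z^1$ with
$Z=\rho+1$. If $\vartheta=\vartheta(\rho)$ is small enough, this keeps $A(h-z^1)$
below $2R$ until time $\min\{\zeta,1+\vartheta\}$. Thus on
$V\cap\{\zeta>1+\vartheta\}$,
$$
\|h(1+\vartheta)-\rho\cos x\|\le R',
$$
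where $R'$ does not depend on $\rho$. As $\rho\to\infty$ we have $A\to\infty$ and
$\cE/A^2\to-1$, uniformly on this ball. Since $|G|\le\frac14\Lambda A^2$, we can fix
$\rho$ so that $W\ge W_0$ throughout the ball. Then $\zeta\le2+\vartheta\le3$ on
$V\cap Q_{1+\vartheta}$.

Combining the two cases, and using the independence of the increments of the
noise,
$$
\Pb[\zeta\le3\mid\sF_0]\ge p:=\Pb[Q_0]^2\,\Pb[V]>0.
$$
The number $p$ does not depend on the initial condition. Repeating the argument
from the times $3,6,9,\ldots$ gives $\Pb[\zeta>3j]\le(1-p)^j$.
\end{proof}

\subsection{Below the threshold}
For $\kappa<1$ the functional $W$ is negative at large amplitude, and the same
comparison equation forces large solutions to decay.

\begin{theorem}\label{t:below}
Let $d=1$, $0\le\kappa<1$ and $f\in L^\infty(0,\infty;L^2)$, with $a$ arbitrary.
Every $h^0\in L^2$ has a global weak solution satisfying
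$$
\|h(t)\|\le C\,(1+t^{-1}),\qquad t>0,
$$
where $C$ depends on $\kappa$, $a$ and $f$ but not on $h^0$. Every regular solution
obeys the same bound on its interval of existence.
\end{theorem}
\begin{proof}
Take $\Lambda=\Lambda_0$. By \eqref{e:AE}, $W\le\Lambda-\frac34\Lambda A^2$. For as long
as $\eps A^2\le1$, Corollary \ref{c:bounds} gives $W(t)\ge\min\{W(0),-W_Z\}$, which
bounds $A$ independently of $\eps$ and $t$. So if $\eps$ is small, the solutions of
Lemma \ref{l:reg} satisfy \eqref{e:stand} on any time interval. The lower bound
in \eqref{e:two} then gives $A(t)\le C_Z(1+t^{-1})$, and this applies equally to
regular solutions with $\eps=0$. Finally \eqref{e:W} bounds $\int_0^tD$, and Lemma
\ref{l:reg} with a diagonal argument provides the weak solution.
\end{proof}

\subsection{Discussion of the restrictions}\label{ss:disc}
\subsubsection{The range of $\kappa$}
Neither end of the interval $1<\kappa<2$ can be moved in Theorem \ref{t:blow}. At
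$\kappa=1$ the first mode obeys a linear equation, and for $\kappa<1$ Theorem
\ref{t:below} applies. At $\kappa=2$ the function $\rho e^{(a-1)t}\cos x$ is a
global solution for every $\rho$; this is the equality case of Lemma
\ref{l:sharp}. We do not know whether other data blow up when $d=1$ and
$\kappa=2$. For $\kappa>2$, and for $d=2$, the data in Corollary \ref{c:all} have
extra symmetry, and we have not shown that their blow-up survives perturbations
that break it.

\subsubsection{The nature of the singularity}
Part (2) of Theorem \ref{t:blow} shows that the amplitude of a weak solution
becomes infinite. We have not excluded that the smooth solution develops a small
scale singularity at an earlier time, while its $L^2$ norm is still finite.
Likewise, Theorem \ref{t:below} controls only the $L^2$ norm. Whether such small
scale singularities exist, and whether weak solutions are unique, are the
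questions raised for $a_4=0$ in \cite{BR,BR2}. They are not answered here.

\begin{thebibliography}{99}
\bibitem{BBT} H. Bellout, S. Benachour and E. S. Titi, \emph{Finite-time
singularity versus global regularity for hyper-viscous Hamilton-Jacobi-like
equations}, Nonlinearity \textbf{16} (2003).
\bibitem{BeBe} A. J. Bernoff and A. L. Bertozzi, \emph{Singularities in a
modified Kuramoto-Sivashinsky equation describing interface motion for phase
transition}, Physica D \textbf{85} (1995).
\bibitem{BFR} D. Bl\"omker, F. Flandoli and M. Romito, \emph{Markovianity and
ergodicity for a surface growth PDE}, Ann. Probab. \textbf{37} (2009).
\bibitem{BGR} D. Bl\"omker, C. Gugg and M. Raible, \emph{Thin-film-growth
models: roughness and correlation functions}, European J. Appl. Math.
\textbf{13} (2002).
\bibitem{BR} D. Bl\"omker and M. Romito, \emph{Regularity and blow up in a
surface growth model}, Dyn. Partial Differ. Equ. \textbf{6} (2009).
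\bibitem{BR2} D. Bl\"omker and M. Romito, \emph{Stochastic PDEs and lack of
regularity: a surface growth equation with noise: existence, uniqueness, and
blow-up}, Jahresber. Dtsch. Math.-Ver. \textbf{117} (2015).
\bibitem{BRT} D. Bl\"omker, M. Romito and R. Tribe, \emph{A probabilistic
representation for the solutions to some non-linear PDEs using pruned branching
trees}, arXiv:math/0505449.
\bibitem{CC} M. Castro and R. Cuerno, Comment on \cite{Kim}, Phys. Rev. Lett.
\textbf{94} (2005), 139601.
\bibitem{DPT} R. Dascaliuc, T. N. Pham and E. Thomann, \emph{On Le
Jan-Sznitman's stochastic approach to the Navier-Stokes equations},
arXiv:1910.05500.
\bibitem{DPTW} R. Dascaliuc, T. N. Pham, E. Thomann and E. C. Waymire,
\emph{Navier-Stokes equations with fractional dissipation and associated doubly
stochastic Yule cascades}, arXiv:2509.10806.
\bibitem{GO} L. Giacomelli and F. Otto, \emph{New bounds for the
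Kuramoto-Sivashinsky equation}, Comm. Pure Appl. Math. \textbf{58} (2005).
\bibitem{Kim} T. C. Kim et al., \emph{Kinetic roughening of ion-sputtered
Pd(001) surface: beyond the Kuramoto-Sivashinsky model}, Phys. Rev. Lett.
\textbf{92} (2004), 246104.
\bibitem{KM} R. Krechetnikov and J. E. Marsden, \emph{Dissipation-induced
instabilities in finite dimensions}, Rev. Mod. Phys. \textbf{79} (2007).
\bibitem{LJS} Y. Le Jan and A. S. Sznitman, \emph{Stochastic cascades and
3-dimensional Navier-Stokes equations}, Probab. Theory Related Fields
\textbf{109} (1997).
\bibitem{OR} W. S. O\.za\'nski and J. C. Robinson, \emph{Partial regularity for
a surface growth model}, SIAM J. Math. Anal. \textbf{51} (2019).
\bibitem{RLH} M. Raible, S. J. Linz and P. H\"anggi, \emph{Amorphous thin film
growth: effects of density inhomogeneities}, Phys. Rev. E \textbf{64} (2001),
031506.
\bibitem{Rai} M. Raible, S. G. Mayr, S. J. Linz, M. Moske, P. H\"anggi and
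K. Samwer, \emph{Amorphous thin-film growth: theory compared with experiment},
Europhys. Lett. \textbf{50} (2000).
\bibitem{RH} P. Rosenau and J. M. Hyman, \emph{Compactons: solitons with finite
wavelength}, Phys. Rev. Lett. \textbf{70} (1993).
\bibitem{SW} O. Stein and M. Winkler, \emph{Amorphous molecular beam epitaxy:
global solutions and absorbing sets}, European J. Appl. Math. \textbf{16} (2005).
\end{thebibliography}
\end{document}
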